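\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\B}{\operatorname{Bin}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\title{Decision Mechanisms for Committees with Rich Evidence:\\ Convicting the Innocent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal consults privately informed jurors who are too eager to convict. Kattwinkel and Winter (2024) prove that, with two states and two signals, she should convict on an interval of vote counts. What happens when the evidence is richer?

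With $m$ states, every optimal voting mechanism convicts on at most $m-1$ intervals, and this bound is sharp. With two states and arbitrary signals, one interval remains optimal among two-option ballots. Among all mechanisms, however, interval rules can lose by an unbounded factor. For every signal distribution we construct exactly incentive-compatible mechanisms whose loss is within a factor $1+o(1)$ of the minimum as the jury grows. They reach a provisional verdict by a likelihood-ratio test and overturn it at random. It can be necessary to overturn acquittals as well as convictions.
\end{abstract}

\section{Introduction}
Blackstone held that ten guilty persons should escape before one innocent suffers. Suppose that a lawmaker shares this view and her jurors do not. \citet{KW} show that she may then want to acquit when too many jurors vote to convict, as the Talmud prescribes for unanimous courts. Could she also want to convict when the reports point overwhelmingly to innocence?

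In their model she could not. There are two states and two signals, and their main theorem says that the optimal mechanism convicts on a single interval of vote counts. But cases differ in how much incriminating evidence they generate, and jurors differ in how sure they are. We remove each of the two binary restrictions in turn.

With $m$ states, Theorem \ref{th:states} shows that every optimal voting mechanism convicts on at most $m-1$ intervals and that all $m-1$ can be needed. The case $m=2$ contains the theorem of Kattwinkel and Winter.

With two states and arbitrary signals, the answer depends on what jurors are allowed to say. If they can only vote for or against conviction, a single interval is still optimal for every jury size (Theorem \ref{th:ballots}). The natural conjecture is that, with unrestricted messages, the principal should convict on an interval of posterior beliefs. This is false, even approximately in large juries.

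Theorem \ref{th:signals} gives the correct statement. The principal computes a provisional verdict from the likelihood ratio of the reports. She then overturns it with a small probability, which up to a cap is a product of one factor for each report. Mechanisms of this form are asymptotically optimal for every signal distribution. Outside the lattice case, the ratio of the optimal loss to the first-best loss converges to the value of a screening problem with a single agent.

Why would she overturn an acquittal? A juror is deterred from exaggerating if exaggeration makes a mistake more likely. The threat of acquitting a guilty defendant works well on a juror who finds guilt plausible. It hardly moves a juror who is almost sure of innocence. For him, the cheaper threat is that an innocent defendant will be convicted.

For example, let signals be normal with a state-dependent mean, and let the principal's threshold of doubt be $\rho$ times that of the jurors. In a large jury, delegating the decision multiplies the first-best loss by $(\rho^{1/2}+\rho^{-1/2})/2$. No interval rule does better. Neither does any mechanism that acquits whenever everyone prefers acquittal. The optimal factor is of order $\rho^{1/4}$. Theorem \ref{th:explicit} proves this, and gives a closed-form solution for large $\rho$ when exculpatory signals have bounded strength.

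\section{Related Literature}
The closest work is \citet{KW}. We take from it the model, the reduction to anonymous mechanisms, and the idea of counting sign changes in a Lagrangian. Their proof drops one incentive constraint and verifies it afterwards. Ours keeps both and counts signs by the classical Rolle argument for exponential sums \citep[Part V]{PS}.

Strategic voting in juries was analyzed by \citet{AB} and \citet{FP}, and with continuous signals by \citet{DM}. Non-monotone rules appear in \citet{Wolinsky}, \citet{Chwe} and \citet{AliBohren}.

\citet{BQSS} study biased senders with finitely many signals, and also proceed by characterizing limits of incentive-compatible mechanisms. Their signals are unconditionally independent and the state is their normalized sum. They find that optimal mechanisms can be complicated in small populations but converge to an interval rule. Theorem \ref{th:explicit} shows that this simplification fails in the jury model.

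The idea of eliciting information through small random distortions is due to \citet{GMP}, who show that the distortions can vanish as the number of experts grows. Here even delegation has a vanishing loss, and we ask how to minimize the loss to leading order. Our tools are the asymptotics of tests \citep{Chernoff,BR} and an entropy inequality from \citet{Csiszar}. They yield a description of feasible interim errors, in the spirit of \citet{Border}.

\section{Model}
A principal and $n\ge2$ agents face a decision between $A$ (convict) and $B$ (acquit). The state $\omega$ takes finitely many values. Decision $B$ pays zero. We write $V_\omega$ and $U_\omega$ for the payoff from $A$ to the principal and to each agent, multiplied by the prior probability of $\omega$. Given $\omega$, the agents' private signals $s_1,\dots,s_n$ are drawn independently from a distribution $P_\omega$ on a measurable space $S$. The distributions $P_\omega$ are distinct and have the same null sets.\footnote{Null sets of signals are discarded whenever convenient, both as types and as reports.} The principal commits to a mechanism without transfers. We study two environments.

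\paragraph{Many states.} The states are $1,\dots,m$ with $m\ge 2$, and $S=\{a,b\}$. The probabilities $p_\omega=P_\omega(a)$ satisfy $0<p_1<\dots<p_m<1$. In this environment we make two assumptions.

\begin{assumption}\label{as:crossing}
Higher states favor $A$: we have $U_1<0<V_m$, and there are $p_J,p_P\in[p_1,p_m]$ with $U_\omega(p_\omega-p_J)\ge0$ and $V_\omega(p_\omega-p_P)\ge0$ for all $\omega$.
\end{assumption}
\begin{assumption}\label{as:bias}
The agents lean toward $A$: $U_\omega\ge V_\omega$ for all $\omega$.
\end{assumption}

\paragraph{Many signals.} The states are $\alpha$ (guilty) and $\beta$ (innocent), and $S$ is arbitrary. Payoffs are scaled so that
\[
V_\alpha=U_\alpha=1,\qquad V_\beta=-t_P,\qquad U_\beta=-t_J,\qquad t_P\ge t_J>0 .
\]
We call $t_P$ and $t_J$ the thresholds of doubt and put $\rho=t_P/t_J$. Let $\ell=dP_\alpha/dP_\beta$, $z=\log\ell$ and $Z=\sum_j z(s_j)$.

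\medskip
After rescaling payoffs, the model of \citet{KW} is a special case of both environments. We do not need their assumptions excluding partisans and indifferences.

\section{Anonymous mechanisms}
By the revelation principle it suffices to consider maps $x:S^n\to[0,1]$, giving the probability of $A$, under which truthful reporting is a Bayes--Nash equilibrium. These are called incentive compatible (IC). Permuting the agents preserves IC and the principal's payoff, and both are linear in $x$. Averaging over permutations therefore lets us take $x$ to be anonymous.

With two messages, an anonymous mechanism is a \emph{voting mechanism}: it chooses $A$ with probability $x(k)$ after $k$ votes for $A$. Let $\B(k;n,p)$ denote the binomial probabilities and put $X(p)=\sum_k\B(k;n,p)x(k)$. Then
\begin{equation}\label{eq:derivative}
X'(p)=n\sum_{k=0}^{n-1}\B(k;n-1,p)\,[x(k+1)-x(k)],
\end{equation}
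so $X'(p)/n$ is the effect of one vote when each other vote is for $A$ with probability $p$. With many states the principal thus maximizes $\sum_\omega V_\omega X(p_\omega)$ subject to
\begin{align}
\textstyle\sum_\omega U_\omega\, p_\omega X'(p_\omega)&\ge0,\tag{IC-a}\label{eq:ICa}\\
\textstyle\sum_\omega U_\omega(1-p_\omega)X'(p_\omega)&\le0.\tag{IC-b}\label{eq:ICb}
\end{align}

With many signals, the \emph{error schedule} $y=(y_\alpha,y_\beta)$ of an anonymous mechanism is
\[
y_\alpha(s)=E_\alpha[1-x\mid s_1=s],\qquad y_\beta(s)=E_\beta[x\mid s_1=s].
\]
The mechanism is IC if and only if
\begin{equation}\tag{IC}\label{eq:IC}
\ell(s)y_\alpha(s)+t_Jy_\beta(s)\le\ell(s)y_\alpha(s')+t_Jy_\beta(s')\qquad\text{for all }s,s'.
\end{equation}
The principal minimizes the \emph{loss} $\Loss(x)=E_\alpha[1-x]+t_PE_\beta[x]$. It equals
\[
\J(y):=E_\alpha[y_\alpha]+t_PE_\beta[y_\beta].
\]
We write $\Loss_n^*$ for the infimum of the loss over IC mechanisms.

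\section{First-best and delegation}
Consider the environment with many signals. A \emph{test} with threshold $\tau$ chooses $A$ if $Z>\tau$ and $B$ if $Z<\tau$, and uses a fixed lottery if $Z=\tau$. The test with threshold $\log t_P$ is first-best. Its loss is denoted by $\Loss_n^{FB}$. The test with threshold $\log t_J$ is called \emph{delegation}. It is IC because it always selects the agents' preferred decision \citep{McLennan}.

The function $\lambda\mapsto E_\beta[\ell^\lambda]$ is strictly convex on $[0,1]$ and equals one at both ends. Let $\theta\in(0,1)$ be its minimizer and $e^{-C}$ its minimum, so that $C>0$ is the Chernoff information. Put
\[
q_\alpha(u)=e^{C-(1-\theta)u},\qquad q_\beta(u)=e^{C+\theta u},
\]
and abbreviate the function $s\mapsto q_\omega(z(s))$ by $q_\omega$. Then $Q=q_\alpha P_\alpha=q_\beta P_\beta$ is a probability distribution, under which $z$ has mean zero and a finite variance $\sigma^2>0$. Define
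\[
\eps_n=\frac{e^{-nC}}{\theta(1-\theta)\sigma\sqrt{2\pi n}}.
\]
Both error probabilities of a test with a fixed threshold are of order $\eps_n$ (Lemma \ref{la:tests}). Call $z$ \emph{non-lattice} if it is not concentrated on a set $u+h\mathbb Z$. In that case the error probability in state $\omega$ is $(c_\omega+o(1))\eps_n$, where
\begin{equation}\label{eq:c}
c_\alpha=\theta e^{(1-\theta)\tau},\qquad c_\beta=(1-\theta)e^{-\theta\tau}.
\end{equation}
Hence $\Loss_n^{FB}\sim t_P^{1-\theta}\eps_n$, and the loss from delegation divided by $\Loss_n^{FB}$ tends to
\[
\Gamma_J=\theta\rho^{\theta-1}+(1-\theta)\rho^\theta .
\]

\section{Optimal mechanisms}
\subsection{Many states}
\begin{definition}
A voting mechanism is an $r$-interval mechanism if there are at most $r$ disjoint intervals of integers such that $x=0$ outside them and $x=1$ on them, except possibly at their endpoints. An interval mechanism is a $1$-interval mechanism.
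\end{definition}

\begin{theorem}\label{th:states}
Let there be $m\ge2$ states and two signals.
\begin{enumerate}
\item[(i)] For every $n$, every optimal voting mechanism is an $(m-1)$-interval mechanism.
\item[(ii)] For every $m$ there is an instance in which no optimal voting mechanism is an $(m-2)$-interval mechanism. It can be chosen with $U_\omega=V_\omega>0$ for all $\omega\ge2$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{apx:states}. The coefficient of $x(k)$ in the Lagrangian has the sign of a sum of $m$ exponentials in $k$ with linear coefficients. Such a sum can be positive on $m$ separate intervals. Evaluating the Lagrangian at the first-best rule restricts the multipliers enough to eliminate one of them.

\subsection{Many signals and two-option ballots}
Now let signals be arbitrary, but suppose that each agent can only vote for $A$ or for $B$. A \emph{cutoff strategy} votes for $A$ if $\ell(s)$ is above some number and for $B$ if it is below.

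\begin{theorem}\label{th:ballots}
Let there be two states and arbitrary signals. For every $n$, the principal's payoff over all voting mechanisms and all their symmetric equilibria is maximized by an interval mechanism with an equilibrium in cutoff strategies.
\end{theorem}

The new difficulty is that the meaning of a vote depends on the rule. Appendix \ref{apx:ballots} lets the principal choose the cutoff as well, subject only to the marginal agent not strictly preferring to vote for $A$. It then shows that a solution of this problem is an equilibrium.

\subsection{Many signals and arbitrary messages}
\begin{definition}
An override mechanism first reaches a provisional verdict by applying a test to $\sum_j\hat z(s_j)$, where $\hat z(s)$ is the point of a fixed compact interval nearest to $z(s)$. A provisional $A$ is overturned with probability $\min\{\delta,\prod_jg_\alpha(s_j)\}$, and a provisional $B$ with probability $\min\{\delta,\prod_jg_\beta(s_j)\}$. Here $\delta\in[0,1]$ and $g_\alpha,g_\beta$ are positive functions.
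\end{definition}

Which incentives can deliberate mistakes provide? For integrable $f\ge0$ let
\[
H_\omega(f)=E_\omega[f\log f]-E_\omega[f]\log E_\omega[f],\qquad
K_\omega=\{f\ge0:\ H_\omega(f)\le C\,E_\omega[f]\}.
\]
Thus a nonzero $f$ lies in $K_\omega$ if the distribution proportional to $fP_\omega$ has relative entropy at most $C$ with respect to $P_\omega$. Profiles that are more atypical than this are too rare to affect incentives at the scale $\eps_n$. This leads to a problem in which $n$ does not appear:
\begin{equation}\tag{P}\label{eq:P}
\begin{aligned}
\Gamma=\min_{\tau,\,y}\ &\ t_P^{\theta-1}\J(y)\\
\text{s.t.}\ &\ y\text{ satisfies \eqref{eq:IC}},\qquad y_\omega-c_\omega q_\omega\in K_\omega\quad(\omega=\alpha,\beta),
\end{aligned}
\end{equation}
with $c_\omega$ as in \eqref{eq:c}. The term $c_\omega q_\omega$ is the error of the provisional verdict, and the remainder is created by overriding it.

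\begin{theorem}\label{th:signals}
Let there be two states and arbitrary signals.
\begin{enumerate}
\item[(i)] There are IC override mechanisms $x_n$ with $\Loss(x_n)/\Loss_n^*\to1$.
\item[(ii)] If $z$ is non-lattice, then \eqref{eq:P} has a solution and $\Loss_n^*/\Loss_n^{FB}\to\Gamma$.
\end{enumerate}
If $z$ is bounded, both statements remain true when $t_J$ in \eqref{eq:IC} is replaced by any positive function $t_J(s)$.
\end{theorem}

The last sentence covers privately known biases in either direction, since a signal can include the agent's own threshold. Appendix \ref{apx:signals} shows that every limit of rescaled error schedules obeys the constraints in \eqref{eq:P}. It then approximates any such limit by override mechanisms, using a fixed-point argument to obtain exact incentive compatibility.

The next result shows which overrides are needed. An \emph{interval rule in $Z$} is a function of $Z$ that equals one in the interior of an interval and zero outside its closure.

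\begin{theorem}\label{th:explicit}
Suppose that under $P_\alpha$ the variable $z$ has a density $\psi$ that is positive on an interval $I$ and zero elsewhere.
\begin{enumerate}
\item[(i)] Let $I$ be bounded below and let the hazard rate $\psi(u)/P_\alpha(z>u)$ be bounded away from zero on $I$. Put $\kappa=\min\{k:k-q_\alpha\in K_\alpha\}\in(1,\infty)$. For all sufficiently large $\rho$,
\[
\Gamma=\kappa^\theta\left(1-\frac{\theta(\kappa-1)}{(1-\theta)\rho}\right)^{1-\theta},
\]
and \eqref{eq:P} is solved with $y_\beta=c_\beta q_\beta$ and $y_\alpha-c_\alpha q_\alpha$ proportional to $\kappa-q_\alpha$.
\item[(ii)] Let $I$ be unbounded below. Then $\Gamma/\rho^{\theta(1-\theta)}$ stays between two positive constants as $\rho\to\infty$. In contrast, for every $\rho$, IC mechanisms $x_n$ that are interval rules in $Z$, or that vanish on $\{Z<-\sqrt n\}$, satisfy
\[
\liminf_{n\to\infty}\Loss(x_n)/\Loss_n^{FB}\ge\Gamma_J .
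\]
\end{enumerate}
\end{theorem}

In case (i), only convictions are overturned to leading order, and more incriminating reports make this more likely. This is the counterpart of the Talmudic rule. In case (ii), interval rules lose a factor of order at least $\rho^{\theta^2}$ relative to the optimum. Moreover, for large $\rho$ and then large $n$, a nearly optimal mechanism must sometimes convict although the reports favor innocence by a likelihood ratio above $e^{\sqrt n}$.

Theorems \ref{th:states} and \ref{th:ballots} hold for every committee size, whereas Theorems \ref{th:signals} and \ref{th:explicit} are asymptotic. We do not determine the exact optimum for fixed $n$ with arbitrary messages, and we do not treat many states and many signals together.

\appendix
\section*{Appendix}

\section{Proof of Theorem \ref{th:states}}\label{apx:states}
Let $v(k)=\sum_\omega V_\omega\B(k;n,p_\omega)$, so that the principal's payoff is $\sum_kv(k)x(k)$.

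\begin{proof}[Proof of part (i)]
By Assumption \ref{as:crossing} and $V_1<0<V_m$, the ratio $v(k)/\B(k;n,p_P)$ is strictly increasing in $k$. Every unconstrained maximizer is therefore an interval mechanism, and we may assume that no IC mechanism attains the first-best payoff. Constant mechanisms are IC, so $k_P=\min\{k:v(k)\ge0\}$ exists and is at least one. The first-best rule $x_P=\one\{k\ge k_P\}$ has
\[
X_P'(p)=\frac{k_P}{p}\B(k_P;n,p)>0 .
\]

\step{Step 1: The Lagrangian.}
By linear programming duality there are $\mu_a,\mu_b\ge0$ such that every optimal voting mechanism maximizes
\begin{equation}\label{eq:Lagr}
\sum_\omega V_\omega X(p_\omega)-\sum_\omega U_\omega g(p_\omega)X'(p_\omega),\qquad g(p)=\mu_b(1-p)-\mu_ap,
\end{equation}
over $[0,1]^{n+1}$, and the maximum equals the optimal payoff. This is less than the payoff from $x_P$. Hence
\begin{equation}\label{eq:positive}
\sum_\omega U_\omega g(p_\omega)X_P'(p_\omega)>0 .
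\end{equation}

\step{Step 2: We have $g(p_1)>0$.}
Otherwise $w(p)=-g(p)/p$ is nonnegative and nondecreasing on $[p_1,p_m]$. Assumptions \ref{as:crossing} and \ref{as:bias} then give
\[
\sum_\omega U_\omega w(p_\omega)\B(k_P;n,p_\omega)\ge w(p_J)\sum_\omega U_\omega\B(k_P;n,p_\omega)\ge w(p_J)v(k_P)\ge0,
\]
which contradicts \eqref{eq:positive}.

\step{Step 3: Conclusion.}
By Step 2, $U_1g(p_1)<0$. By \eqref{eq:positive}, $U_jg(p_j)>0$ for some $j>1$. Lemma \ref{la:signs} now shows that every maximizer of \eqref{eq:Lagr} is an $(m-1)$-interval mechanism.
\end{proof}

\begin{proof}[Proof of part (ii)]
Let $M$ be a large integer and $n=M^{m+1}$. Set
\begin{gather*}
np_1=1,\quad U_1=-\tfrac32e,\quad V_1=-3e,\qquad\quad np_2=2,\quad U_2=V_2=e^2,\\
np_\omega=M^\omega,\quad U_\omega=V_\omega=1/n\qquad(3\le\omega\le m).
\end{gather*}
Assumptions \ref{as:crossing} and \ref{as:bias} hold. With binomial probabilities equal to zero outside their range, put
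\[
a(k)=\sum_\omega U_\omega np_\omega\B(k;n-1,p_\omega),\qquad b(k)=\sum_\omega U_\omega(1-p_\omega)\B(k;n-1,p_\omega).
\]
Constraints \eqref{eq:ICa} and \eqref{eq:ICb} read $\sum_k[a(k)-a(k-1)]x(k)\le0$ and $\sum_k[b(k)-b(k-1)]x(k)\ge0$. As $M\to\infty$, the total contribution of the states $\omega\ge3$ vanishes. By the Poisson approximation, the sequences $v,a,b$ converge in the $\ell^1$ norm to
\[
v_\infty(k)=\frac{2^k-3}{k!},\qquad a_\infty(k)=\frac{2^{k+1}-3/2}{k!},\qquad b_\infty(k)=\frac{2^k-3/2}{k!}.
\]

\step{Step 1: The multipliers.}
Let
\begin{equation}\label{eq:phi}
\phi(k)=v(k)+\mu[b(k)-b(k-1)]=\sum_\omega\B(k;n,p_\omega)\Big[V_\omega+\mu U_\omega\Big(1-\frac{k}{np_\omega}\Big)\Big],
\end{equation}
where $\mu$ is chosen so that $\phi(5)=0$. Then $\mu\to29/42$ and
\[
k!\,\phi(k)\to2^k-3+\tfrac{29}{42}\big[2^{k-1}(2-k)+\tfrac32(k-1)\big].
\]
The limit is positive for $k=2,3,4$ and negative for $k=0,1$. It is also negative for $k\ge6$, where the bracket is at most $-\frac32 2^k$.

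For $k\ne5$ set $x(k)=\one\{\phi(k)>0\}$, and choose $x(5)$ so that \eqref{eq:ICb} binds. By $\ell^1$ convergence this equation tends to $\frac5{48}-\frac7{20}x(5)=0$, so $x(5)\to\frac{25}{84}\in(0,1)$. Likewise
\[
\sum_k[a(k)-a(k-1)]x(k)\to\tfrac{59}{84}a_\infty(4)+\tfrac{25}{84}a_\infty(5)-a_\infty(1)<0 .
\]
For large $M$, therefore, $x$ is IC, maximizes $\sum_k\phi(k)x(k)$, and satisfies complementary slackness. It follows that every optimal voting mechanism equals one where $\phi>0$ and zero where $\phi<0$.

\step{Step 2: Each further state adds an interval.}
Fix $j\ge3$ and $k\in\{M^j,3M^j\}$. For $\omega\ne j$, the ratio $r=p_\omega/p_j$ is at most $1/M$ or at least $M$. For large $M$ the number $\lambda=(n-k)/(n-M^j)$ lies in $[\frac12,1]$, and $\log(1+t)\le t$ gives
\[
\log\frac{\B(k;n,p_\omega)}{\B(k;n,p_j)}\le k\log r+\lambda M^j(1-r)\le-M^j .
\]
All brackets in \eqref{eq:phi} are bounded by a fixed power of $M$. The bracket of state $j$ equals $1/n$ at $k=M^j$ and $(1-2\mu)/n$ at $k=3M^j$, and $1-2\mu\to-8/21$. So $\phi(M^j)>0>\phi(3M^j)$ for large $M$.

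Every optimal voting mechanism thus equals one at the $m-1$ points $2,M^3,\dots,M^m$ and zero at $6,3M^3,\dots,3M^m$. This requires $m-1$ intervals.
\end{proof}

\section{Proof of Theorem \ref{th:ballots}}\label{apx:ballots}
Let $p_\omega$ be the probability of a vote for $A$ in state $\omega$ under a common strategy. The gain to type $s$ from voting for $A$ has the sign of
\begin{equation}\label{eq:gain}
\ell(s)X'(p_\alpha)-t_JX'(p_\beta).
\end{equation}
Constant rules are interval mechanisms, so we may assume that some symmetric equilibrium pays more than the best constant rule, which pays $v_0=\max\{0,1-t_P\}$.

Let $G(u)$ be the largest $p_\alpha$ among strategies with $p_\beta=u$; it is attained by the Neyman--Pearson lemma. The function $G$ is concave and continuous, with $G(0)=0$, $G(1)=1$ and $u<G(u)<1$ on $(0,1)$. The strategies with cutoff $c$ are exactly the maximizers of $p_\alpha-cp_\beta$. They therefore generate the pairs $(p_\beta,p_\alpha)=(u,G(u))$ for which $c$ belongs to the superdifferential $\partial G(u)$. Consider the problem
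\begin{equation}\tag{R}\label{eq:R}
\max_{x,\ u\in(0,1),\ c\in\partial G(u)}X(G(u))-t_PX(u)\qquad\text{s.t.}\quad cX'(G(u))\le t_JX'(u).
\end{equation}

\step{Step 1: Every equilibrium payoff above $v_0$ is feasible in \eqref{eq:R}.}
Such an equilibrium has $p_\alpha\ne p_\beta$. After relabeling the votes, $0<p_\beta<p_\alpha<1$. Put $u=p_\beta$. If $X'(p_\alpha)<0$, then by \eqref{eq:gain} the low types vote for $A$, contradicting $p_\alpha>p_\beta$. If $X'(p_\alpha)>0$, the strategy has cutoff $c=t_JX'(p_\beta)/X'(p_\alpha)$, and $(x,u,c)$ is feasible.

If $X'(p_\alpha)=0$, then $X'(p_\beta)=0$ because both votes are used. Let $\lambda=(p_\alpha-u)/(G(u)-u)\in(0,1]$. Before applying $x$, replace each vote independently with probability $1-\lambda$ by a random vote that is for $A$ with probability $u$. The resulting voting mechanism has the polynomial $X(u+\lambda(p-u))$, whose derivative vanishes at $u$ and at $G(u)$. It is feasible in \eqref{eq:R} with the same payoff.

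\step{Step 2: Problem \eqref{eq:R} is solved by an interval mechanism.}
Since $|X'|\le n$, the objective is at most $v_0+n(G(u)-u)$. We may therefore restrict $u$ to a compact subinterval of $(0,1)$, over which the graph of $\partial G$ is compact. So a solution $(x,u,c)$ exists. Write $p_\beta=u$ and $p_\alpha=G(u)$. Concavity gives
\begin{equation}\label{eq:slope}
c\ge(1-p_\alpha)/(1-p_\beta)>0 .
\end{equation}
For fixed $(u,c)$, \eqref{eq:R} is a linear program. Let $\mu\ge0$ be its multiplier. If $\mu=0$, then $x$ is a nondecreasing interval mechanism. If $\mu>0$, the constraint binds and $x$ is an interval mechanism by Lemma \ref{la:signs} with $m=2$.

\step{Step 3: The solution is an equilibrium.}
By \eqref{eq:gain} it suffices to show that $X'(p_\alpha)\ge0$ and that the constraint binds for some $c\in\partial G(u)$.

\step{Case 1: $x$ is nondecreasing.}
Then $X'\ge0$. If the constraint binds nowhere on the interval $\partial G(u)$, it is strict at the left derivative $G'_-(u)$. As $G'_-$ is left-continuous, $(x,u',G'_-(u'))$ is feasible for $u'$ slightly below $u$. The left derivative of the objective at $u$ is
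\[
G'_-(u)X'(p_\alpha)-t_PX'(p_\beta)<(t_J-t_P)X'(p_\beta)\le0 .
\]
So $u'$ is strictly better, a contradiction.

\step{Case 2: $x$ is not nondecreasing.}
Then $\mu>0$ and the constraint binds. Let $k$ be the first index with $x(k+1)<x(k)$. Since $x$ is an interval mechanism, $x(j)=0$ for $j\ge k+2$. The increments in \eqref{eq:derivative} are thus nonnegative before $k$ and nonpositive from $k$ on. The ratio $\Lambda(j)=\B(j;n-1,p_\alpha)/\B(j;n-1,p_\beta)$ increases in $j$, so
\[
t_JX'(p_\beta)=cX'(p_\alpha)\le c\Lambda(k)X'(p_\beta).
\]
If $c\Lambda(k)>t_J$, this yields $X'(p_\beta)\ge0$ and hence $X'(p_\alpha)\ge0$, as required.

Suppose instead that $c\Lambda(k)\le t_J$. Then the rule $\one\{j\ge k+1\}$ is feasible in \eqref{eq:R}. By \eqref{eq:slope}, the likelihood ratio of $k$ votes out of $n$ is at most $c\Lambda(k)\le t_P$. So vote counts up to $k$ contribute nothing positive to the payoff. As $x$ has a positive payoff, the count $k+1$, and hence every higher count, has likelihood ratio above $t_P$. Since $x(k+1)<1$, the rule $\one\{j\ge k+1\}$ is strictly better than $x$, a contradiction.\qed

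\section{Proof of Theorem \ref{th:signals}}\label{apx:signals}
Lemma \ref{la:limit} gives the lower bound and Lemma \ref{la:construct} the construction. In both, $n$ may run through a subsequence. A sequence of tests \emph{has errors $(c_\alpha,c_\beta)$} if its thresholds converge to a real number $\tau$ and its error probability in state $\omega$ is $(c_\omega+o(1))\eps_n$. By Lemma \ref{la:tests}, both $c_\omega$ are then positive, and in the non-lattice case they are given by \eqref{eq:c}.

\begin{lemma}\label{la:limit}
Let $x_n$ be anonymous IC mechanisms with $\Loss(x_n)=O(\eps_n)$. Along a subsequence, there are tests with errors $(c_\alpha,c_\beta)$ and a schedule $y$ satisfying \eqref{eq:IC} such that
\[
y_\omega-c_\omega q_\omega\in K_\omega\quad(\omega=\alpha,\beta),\qquad\Loss(x_n)/\eps_n\to\J(y).
\]
If $x_n=0$ on $\{Z<-\sqrt n\}$, then $y_\beta$ is a multiple of $q_\beta$.
\end{lemma}
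\begin{proof}
Let $\tilde x_n$ equal $x_n$ if $|Z|\le\sqrt n$, one if $Z>\sqrt n$, and zero if $Z<-\sqrt n$. Then
\begin{align*}
1-x_n&=(1-\tilde x_n)+(1-x_n)\one\{Z>\sqrt n\}-x_n\one\{Z<-\sqrt n\},\\
x_n&=\tilde x_n+x_n\one\{Z<-\sqrt n\}-(1-x_n)\one\{Z>\sqrt n\}.
\end{align*}
Take expectations given $s_1$, in state $\alpha$ in the first line and in state $\beta$ in the second, and divide by $\eps_n$. This splits each rescaled error schedule into three terms. We treat $\alpha$; the argument for $\beta$ is symmetric. We use $dP_\alpha^n=e^{-nC+(1-\theta)Z}dQ^n$ and pass to subsequences freely.

\step{Step 1: The third term vanishes.}
Its integral is at most $e^{-nC-(1-\theta)\sqrt n}/\eps_n\to0$. The integrals of the other two terms are therefore bounded, and we may assume that they converge. Let $\tilde c_\omega$ be the limit for the first term.

\step{Step 2: The first term converges to $\tilde c_\alpha q_\alpha$.}
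By the Neyman--Pearson lemma there is a test whose two error probabilities are at most those of $\tilde x_n$. Both are $O(\eps_n)$, so the thresholds are bounded by Lemma \ref{la:tests}. We may assume that these tests have errors $(c_\alpha,c_\beta)$, where $0<c_\omega\le\tilde c_\omega$.

The probability distribution proportional to $(1-\tilde x_n)P_\alpha^n$ thus has density $O(\sqrt n\,e^{\sqrt n})$ with respect to $Q^n$. By Lemma \ref{la:entropy}(ii), the relative entropy of its marginal with respect to $Q$ tends to zero. By Pinsker's inequality the first term converges to $\tilde c_\alpha q_\alpha$ in $L^1(P_\alpha)$.

\step{Step 3: The second term has a weak limit in $K_\alpha$.}
Call this term $f^n$. If $E_\alpha f^n\to0$, the limit is zero. Otherwise the distribution proportional to $(1-x_n)\one\{Z>\sqrt n\}P_\alpha^n$ has density $O(1/\eps_n)$ with respect to $P_\alpha^n$. Lemma \ref{la:entropy}(ii) gives
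\[
H_\alpha(f^n)\le(C+o(1))E_\alpha f^n .
\]
So $E_\alpha[f^n\log f^n]$ is bounded and the $f^n$ are uniformly integrable. By the Dunford--Pettis theorem a subsequence converges weakly in $L^1$. The limit $f_\alpha$ lies in $K_\alpha$, because $H_\alpha$ is convex and lower semicontinuous, hence weakly lower semicontinuous.

\step{Step 4: Conclusion.}
The rescaled schedules converge weakly to $y_\omega=\tilde c_\omega q_\omega+f_\omega$, so the rescaled losses converge to $\J(y)$. Lemma \ref{la:entropy}(i) gives $y_\omega-c_\omega q_\omega\in K_\omega$. The set of schedules satisfying \eqref{eq:IC} outside a null set is convex. It is closed in $L^1$, as one sees by taking an almost surely convergent subsequence. It is therefore weakly closed and contains $y$. Finally, $f_\beta=0$ if $x_n=0$ on $\{Z<-\sqrt n\}$.
\end{proof}

\begin{lemma}\label{la:construct}
Let a sequence of tests have errors $(c_\alpha,c_\beta)$. Let $y$ satisfy \eqref{eq:IC} and $y_\omega-c_\omega q_\omega\in K_\omega$ for both $\omega$. For each $\eta\in(0,1)$ there are IC override mechanisms $x_n$, defined for all large $n$, with
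\[
\Loss(x_n)/\eps_n\to(1+\eta)\J(y)+\eta(1+t_P).
\]
\end{lemma}
\begin{proof}
Choose $z_n^-<0<z_n^+$, admissible in the sense of Lemma \ref{la:tests}, with
\[
|z_n^\pm|=\frac{2\log n}{\theta(1-\theta)}+O(1).
\]
Let $\hat z(s)$ be the point of $[z_n^-,z_n^+]$ nearest to $z(s)$. Fix a signal $s_0$. Throughout, $n$ is large.

\step{Step 1: A bounded schedule.}
Let $\bar y_\alpha=c_\alpha q_\alpha(z_n^-)$ and $\bar y_\beta=c_\beta q_\beta(z_n^+)$. The box $\mathcal B_n=[0,\bar y_\alpha]\times[0,\bar y_\beta]$ contains $y(s_0)$, and its sides grow polynomially in $n$. We construct a schedule $y^n$ with values in $\mathcal B_n$ that satisfies \eqref{eq:IC} and
\begin{equation}\label{eq:sandwich}
c_\omega q_\omega(\hat z(s))\le y^n_\omega(s)\le y_\omega(s)+y_\omega(s_0).
\end{equation}
Let $\mathcal M\subset\mathbb R_+^2$ be the closed convex hull of the values of $y$. By \eqref{eq:IC}, $y(s)$ minimizes over $\mathcal M$ the cost of type $s$, a linear function with positive coefficients. Since $y_\omega\ge c_\omega q_\omega$ and $q_\alpha^\theta q_\beta^{1-\theta}=e^C$, concavity of the geometric mean gives
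\begin{equation}\label{eq:hull}
(\xi_\alpha/c_\alpha)^\theta(\xi_\beta/c_\beta)^{1-\theta}\ge e^C\qquad\text{for all }\xi\in\mathcal M .
\end{equation}

If $y(s)\in\mathcal B_n$, then $\hat z(s)=z(s)$ and we put $y^n(s)=y(s)$. Suppose that $y_\alpha(s)>\bar y_\alpha$. Then $y_\beta(s)\le y_\beta(s_0)$ by \eqref{eq:IC}. The segment from $y(s)$ to $y(s_0)$ crosses the line $\xi_\alpha=\bar y_\alpha$. Let $y^n(s)$ be the lowest point $\xi$ of $\mathcal M$ on this line, so that $\xi_\beta\le y_\beta(s_0)$. Optimality of $y(s)$ gives $\xi_\beta\ge y_\beta(s)\ge c_\beta q_\beta(z(s))$, and \eqref{eq:hull} gives $\xi_\beta\ge c_\beta q_\beta(z_n^-)$. This proves \eqref{eq:sandwich}. The segment from any point of $\mathcal M\cap\mathcal B_n$ to $y(s)$ also meets the line, and the cost of type $s$ weakly falls along it. Hence $\xi$ is optimal for $s$ in $\mathcal M\cap\mathcal B_n$. The case $y_\beta(s)>\bar y_\beta$ is symmetric.

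Every type receives an optimal point of $\mathcal M\cap\mathcal B_n$, so $y^n$ satisfies \eqref{eq:IC}. Moreover $y^n\to y$ pointwise.

\step{Step 2: The provisional verdict.}
Let $x_0$ be the given test, with threshold $\tau_n$, applied to $\sum_j\hat z(s_j)$. Put $d_\alpha=1-x_0$, $d_\beta=x_0$ and $w^n_\omega(s)=E_\omega[d_\omega\mid s_1=s]/\eps_n$. We claim that
\begin{equation}\label{eq:provisional}
w^n_\omega(s)\le(1+\eta)c_\omega q_\omega(\hat z(s))\ \text{ for all }s,\qquad w_\omega^n\to c_\omega q_\omega\ \text{ pointwise}.
\end{equation}
By Lemma \ref{la:tests}, it suffices to show that replacing $\hat z$ by $z$ for agents $2,\dots,n$ changes $w_\omega^n(s)$ by $o(1)q_\omega(\hat z(s))$, uniformly in $s$.

For $\omega=\alpha$ let $\chi=e^{-(1-\theta)\min\{z,\hat z\}}$. Then
\[
E_\alpha[\chi\one\{z\ne\hat z\}]\le e^{\theta z_n^-}+e^{-(1-\theta)z_n^+}=O(n^{-2}),\qquad E_\alpha\chi\le e^{-C}+O(n^{-2}).
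\]
The two verdicts differ only if $z(s_j)\ne\hat z(s_j)$ for some $j\ge2$ and one of the two sums is at most $\tau_n$. By Markov's inequality and a union bound, this has probability at most
\[
e^{(1-\theta)(\tau_n-\hat z(s))}\,n\,E_\alpha[\chi\one\{z\ne\hat z\}]\,(E_\alpha\chi)^{n-2}=O(n^{-1}e^{-nC})\,q_\alpha(\hat z(s)),
\]
and $n^{-1}e^{-nC}=o(\eps_n)$. For $\omega=\beta$ use $\chi=e^{\theta\max\{z,\hat z\}}$ in the same way.

\step{Step 3: The errors to be added.}
We aim for the error schedule $\eps_n[(1+\eta)y^n+\eta]$, which satisfies \eqref{eq:IC}. The missing part, divided by $\eps_n$, is
\[
f^n_\omega=(1+\eta)y^n_\omega+\eta-w^n_\omega .
\]
By \eqref{eq:sandwich} and \eqref{eq:provisional}, $\eta\le f_\omega^n\le n^{O(1)}$, and $f^n_\omega$ converges pointwise to
\[
f^\infty_\omega=(1+\eta)(y_\omega-c_\omega q_\omega)+\eta c_\omega q_\omega+\eta .
\]
The first two summands lie in $K_\omega$ and $H_\omega(\eta)=0$. Subadditivity gives $H_\omega(f_\omega^\infty)\le C(E_\omega f_\omega^\infty-\eta)$. We also have $f_\omega^n\le2y_\omega+2y_\omega(s_0)+1$, and $y_\omega\log y_\omega$ is integrable because $y_\omega\in K_\omega$. By dominated convergence there is $\gamma>0$ such that, for large $n$,
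\begin{equation}\label{eq:strict}
H_\omega(f_\omega^n)/E_\omega f_\omega^n\le C-2\gamma\qquad(\omega=\alpha,\beta).
\end{equation}

\step{Step 4: The overrides.}
Let $\delta=e^{-\gamma n}$. Let $\mathcal F$ be the closed ball of radius $n^{-2}$ around $f^n=(f^n_\alpha,f^n_\beta)$ in the space of bounded measurable pairs with the supremum norm. For $f\in\mathcal F$ define
\[
F_\omega=\eps_n(E_\omega f_\omega)^{1-n}\prod_{j=1}^nf_\omega(s_j),\qquad \pi_\omega=\min\{\delta,F_\omega\},\qquad x=x_0(1-\pi_\alpha)+(1-x_0)\pi_\beta .
\]
This is an override mechanism. At a given profile, it errs in state $\omega$ with probability $d_\omega+F_\omega-R_\omega$, where
\[
R_\omega=(F_\omega-\delta)^++d_\omega(\pi_\alpha+\pi_\beta).
\]
Since $E_\omega[F_\omega\mid s_1=s]=\eps_nf_\omega(s)$, its error schedule is
\begin{equation}\label{eq:schedule}
\eps_n\big[w^n+f-\Psi(f)\big],\qquad\text{where }\Psi_\omega(f)(s)=E_\omega[R_\omega\mid s_1=s]/\eps_n .
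\end{equation}

\step{Step 5: A fixed point.}
On $\mathcal F$ we have $f_\omega\ge\eta/2$, so $\log F_\omega$ is Lipschitz in $f$ with constant $4n/\eta$. In particular $F_\omega\le\bar F_\omega$, where $\bar F_\omega$ is twice the value of $F_\omega$ at $f^n$. Put
\[
\bar R_\omega=\bar F_\omega\one\{\bar F_\omega>\delta\}+2\delta d_\omega .
\]
At each profile, $0\le R_\omega\le\bar R_\omega$, and $R_\omega$ is Lipschitz in $f$ with constant $(4n/\eta)\bar R_\omega$. Furthermore
\[
E_\omega[\bar R_\omega\mid s_1=s]/\eps_n=2f_\omega^n(s)\Pr(\bar F_\omega>\delta)+2\delta w_\omega^n(s),
\]
where under $\Pr$ the signals $s_2,\dots,s_n$ are independent with $P_\omega$-density $f_\omega^n/E_\omega f_\omega^n$. Uniformly in $s$,
\[
\log\bar F_\omega=-nC+O(\log n)+\sum_{j\ge2}\log\frac{f^n_\omega(s_j)}{E_\omega f^n_\omega}.
\]
The summands are bounded by $O(\log n)$ and have mean at most $C-2\gamma$ by \eqref{eq:strict}. Hoeffding's inequality gives $\Pr(\bar F_\omega>\delta)\le\exp(-\gamma'n/\log^2n)$ for some $\gamma'>0$.

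As $f^n$ and $w^n$ are polynomially bounded, both the supremum of $\|\Psi\|$ on $\mathcal F$ and the Lipschitz constant of $\Psi$ decay faster than any power of $n$. So $f\mapsto f^n+\Psi(f)$ is a contraction of $\mathcal F$ into itself. At its fixed point, \eqref{eq:schedule} equals $\eps_n[(1+\eta)y^n+\eta]$ exactly. The mechanism is therefore IC. The limit of its loss follows from \eqref{eq:sandwich} by dominated convergence.
\end{proof}

We now prove the theorem. The losses from the first-best test and from delegation are both of exact order $\eps_n$, and hence so is $\Loss_n^*$. Along any subsequence, apply Lemma \ref{la:limit} to anonymous IC mechanisms with loss $(1+o(1))\Loss_n^*$. Then apply Lemma \ref{la:construct} with $\eta$ arbitrarily small. Along a further subsequence, the infimum of the loss over IC override mechanisms is thus $(1+o(1))\Loss_n^*$. Since the first subsequence was arbitrary, (i) follows.

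Let $z$ be non-lattice. Lemma \ref{la:limit} yields a feasible point of \eqref{eq:P} with $\J(y)=\liminf\Loss_n^*/\eps_n$. Lemma \ref{la:construct} gives $\limsup\Loss_n^*/\eps_n\le\J(y)$ at every feasible point. Together with $\Loss_n^{FB}\sim t_P^{1-\theta}\eps_n$, this proves (ii).

Neither lemma uses that $t_J$ is the same for all types. A common threshold was needed only to obtain $\Loss_n^*=O(\eps_n)$ from delegation. If $z$ is bounded, this estimate follows instead from Lemma \ref{la:construct} applied to the constant schedule $y_\omega=c_\omega(1+1/C)\sup q_\omega$. That schedule satisfies \eqref{eq:IC} for all thresholds, and $y_\omega-c_\omega q_\omega\in K_\omega$ by Lemma \ref{la:entropy}(i).\qed

\section{Proof of Theorem \ref{th:explicit}}
Dividing $(y_\alpha,y_\beta)$ by $(t_J^{1-\theta},t_J^{-\theta})$ and subtracting $\log t_J$ from $\tau$ reduces \eqref{eq:P} to the case $t_J=1$, $t_P=\rho$. We use this normalization and record three facts.

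First, for $r_\alpha,r_\beta>0$ the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
\min_\tau\,(r_\alpha c_\alpha+r_\beta c_\beta)=r_\alpha^\theta r_\beta^{1-\theta},\qquad\text{attained at }e^\tau=r_\beta/r_\alpha .
\end{equation}

Second, let $\Delta(u)=(\theta q_\alpha(u),(1-\theta)q_\beta(u))$. The derivative of $e^z\Delta_\alpha(u)+\Delta_\beta(u)$ in $u$ has the sign of $u-z$. So the schedules $\Delta(z)$ and $\Delta(\min\{z,u_0\})$ satisfy \eqref{eq:IC}, for any $u_0$.

Third, let $y\ge0$ satisfy \eqref{eq:IC} and put $W(u)=\inf_s[y_\alpha(s)+e^{-u}y_\beta(s)]$. This is a finite concave function of $e^{-u}$, so it is locally Lipschitz and differentiable outside a countable set. For almost all $s$ we have $W(z(s))=y_\alpha(s)+e^{-z(s)}y_\beta(s)$ and $W'(z(s))=-e^{-z(s)}y_\beta(s)$. Hence $y$ is almost surely a function of $z$, and $y_\alpha+Ty_\beta$ is constant almost everywhere on $I$, where
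\[
Tf(u)=e^{-u}f(u)+\int_{u_1}^ue^{-v}f(v)\,dv
\]
for a fixed base point $u_1$. Direct integration shows that $Tq_\beta+\frac\theta{1-\theta}q_\alpha$ is constant. Thus, for some constant $k$,
\begin{equation}\label{eq:envelope}
y_\beta=\lambda(1-\theta)q_\beta+f\quad\Longrightarrow\quad y_\alpha=\lambda\theta q_\alpha+k-Tf .
\end{equation}

\begin{proof}[Proof of part (i)]
Take $u_1=\inf I$. Since $q_\alpha$ is bounded, Lemma \ref{la:entropy}(i) shows that $\kappa$ is well defined, and $\kappa\ge q_\alpha(u_1)>1$. Let $(\tau,y)$ be feasible. Apply \eqref{eq:envelope} with $\lambda=e^{-\theta\tau}$, so that $f=y_\beta-c_\beta q_\beta\ge0$ and $Tf\ge0$. If the hazard rate is at least $1/\zeta$, then
\begin{equation}\label{eq:T}
E_\alpha[Tf]=E_\beta[f]+\int_Ie^{-v}f(v)P_\alpha(z>v)\,dv\le(1+\zeta)E_\beta[f].
\end{equation}
With $d=c_\alpha-\lambda\theta$, feasibility says that $k-dq_\alpha-Tf\in K_\alpha$. We claim that
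\begin{equation}\label{eq:k}
k\ge\kappa d-ME_\alpha[Tf]
\end{equation}
for a constant $M\ge0$ depending only on the signal distributions.

\step{Case 1: $\kappa=q_\alpha(u_1)$.}
Nonnegativity gives $k\ge dq_\alpha(u)$ for almost all $u\in I$. Let $u\downarrow u_1$.

\step{Case 2: $\kappa>q_\alpha(u_1)$.}
The density $g=(\kappa-q_\alpha)/(\kappa-1)$ is bounded and bounded away from zero. Minimality of $\kappa$ gives $E_\alpha[g\log g]=C$. The bounded function $N=C-\log g$ therefore satisfies $E_\alpha[Nq_\alpha]=\kappa E_\alpha[N]$. Jensen's inequality gives $E_\alpha[N]\ge C$. Since relative entropy is nonnegative, $E_\alpha[\varphi\log g]\le H_\alpha(\varphi)$, so $E_\alpha[N\varphi]\ge0$ for every $\varphi\in K_\alpha$. Taking $\varphi=k-dq_\alpha-Tf$ proves \eqref{eq:k} with $M=\sup|N|/C$.

\medskip
Put $\rho'=\rho-\theta(\kappa-1)/(1-\theta)$. By \eqref{eq:envelope}, \eqref{eq:T} and \eqref{eq:k},
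\[
\J(y)\ge\kappa c_\alpha+\rho'c_\beta+\big[\rho-(1+M)(1+\zeta)\big]E_\beta[f].
\]
For large $\rho$ the bracket is nonnegative and $\rho'>\kappa$. Then \eqref{eq:amgm} gives $\J(y)\ge\kappa^\theta(\rho')^{1-\theta}$.

Equality holds for $e^\tau=\rho'/\kappa$ and $y=\lambda\Delta(z)+(\kappa d,0)$. This schedule satisfies \eqref{eq:IC}. It is feasible because $y_\beta=c_\beta q_\beta$ and $y_\alpha-c_\alpha q_\alpha=d(\kappa-q_\alpha)$, with $d=\lambda\theta(e^\tau-1)>0$. Multiplying by $\rho^{\theta-1}$ gives the formula.
\end{proof}

\begin{proof}[Proof of part (ii)]
Let $u_0=-\log\rho$. Constants in Steps 1 and 2 depend only on the signal distributions.

\step{Step 1: The upper bound on $\Gamma$.}
The schedule
\[
y=\frac{c_\beta}{1-\theta}\Delta(z)+\frac{c_\alpha}{\theta}\Delta(\min\{z,u_0\})+\frac{c_\alpha}{\theta C}\Delta(u_0)
\]
satisfies \eqref{eq:IC}. Let $M_\omega=c_\alpha\Delta_\omega(u_0)/(\theta C)$. Then $y_\omega-c_\omega q_\omega$ is a nonnegative multiple of $q_\omega$ plus a function with values in $[M_\omega,(1+C)M_\omega]$. So $y$ is feasible by Lemma \ref{la:entropy}(i). Since $q_\alpha(u_0)=\rho q_\beta(u_0)=e^C\rho^{1-\theta}$, we have $\J(y)=O(\rho^{1-\theta}c_\alpha+\rho c_\beta)$. By \eqref{eq:amgm}, $\Gamma=O(\rho^{\theta(1-\theta)})$.

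\step{Step 2: The lower bound on $\Gamma$.}
Let $(\tau,y)$ be feasible. For large $\rho$, the types with $z(s)\in[u_0,u_0+1]$ have positive probability. For such a type and any $s'$, \eqref{eq:IC} gives
\[
c_\alpha q_\alpha(u_0+1)\le y_\alpha(s)\le y_\alpha(s')+\rho y_\beta(s').
\]
Integrate over $s'$ with respect to the nonzero measure $\min\{\ell,1\}P_\beta$, which lies below both $P_\alpha$ and $P_\beta$. This bounds $\J(y)$ below by a constant times $\rho^{1-\theta}c_\alpha$. Also $\J(y)\ge\rho c_\beta$. By \eqref{eq:amgm}, $\Gamma$ is at least a constant times $\rho^{\theta(1-\theta)}$.

\step{Step 3: The restricted mechanisms.}
It suffices to consider subsequences along which $\Loss(x_n)/\eps_n$ has a finite limit. An interval rule then eventually has a positive upper endpoint, since $P_\alpha(Z>0)\to1$. Its lower endpoint is eventually at least $-\sqrt n$, since $P_\beta(-\sqrt n<Z\le0)/\eps_n\to\infty$ by Lemma \ref{la:tests}. So in both cases $x_n=0$ on $\{Z<-\sqrt n\}$, and averaging over permutations preserves this.

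By Lemma \ref{la:limit} and \eqref{eq:envelope}, the normalized limit schedule is $y=\lambda\Delta(z)+(k,0)$, and it is feasible in \eqref{eq:P} for some $\tau$. From $y_\beta\ge c_\beta q_\beta$ we get $\lambda\ge e^{-\theta\tau}$. From $y_\alpha\ge c_\alpha q_\alpha$ and the unboundedness of $q_\alpha$ we get $\lambda\ge e^{(1-\theta)\tau}$. Hence $\lambda\ge1$. If $k<0$, subadditivity and $y_\alpha\in K_\alpha$ would give
\[
C\lambda\theta=H_\alpha(y_\alpha+|k|)\le H_\alpha(y_\alpha)\le C(\lambda\theta+k),
\]
which is impossible. So $k\ge0$ and $\rho^{\theta-1}\J(y)\ge\rho^{\theta-1}[\theta+(1-\theta)\rho]=\Gamma_J$.
\end{proof}

\section{Technical Results}
\begin{lemma}\label{la:signs}
Let $0<p_1<\dots<p_m<1$. Let $V_\omega$ and $h_\omega$ be real numbers with $h_1<0\le h_j$ for some $j>1$. Every voting mechanism that maximizes $\sum_\omega[V_\omega X(p_\omega)-h_\omega X'(p_\omega)]$ over $[0,1]^{n+1}$ is an $(m-1)$-interval mechanism.
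\end{lemma}
\begin{proof}
The derivative of $\B(k;n,p)$ in $p$ is $\B(k;n,p)(k-np)/(p(1-p))$. So the coefficient of $x(k)$ is $\binom nk\phi(k)$, where
\[
\phi(t)=\sum_\omega(r_\omega-\tilde h_\omega t)e^{\lambda_\omega t},\qquad\lambda_\omega=\log\frac{p_\omega}{1-p_\omega},
\]
the $r_\omega$ are constants, and $\tilde h_\omega$ is a positive multiple of $h_\omega$.

Call a function \emph{$i$-alternating} if there are $t_1<\dots<t_i$ at which it is alternately nonnegative and nonpositive, ending with a nonnegative value. Let $\partial=d/dt$. If a smooth $f$ is $i$-alternating, the mean value theorem shows that $(\partial-\lambda)f=e^{\lambda t}\partial(e^{-\lambda t}f)$ is $(i-1)$-alternating. Put $\Pi(\lambda)=\prod_{\omega\ne1,j}(\lambda-\lambda_\omega)^2$. The operator $\Pi(\partial)(\partial-\lambda_1)(\partial-\lambda_j)$ has order $2m-2$ and maps $\phi$ to
\[
(\lambda_j-\lambda_1)\big[\tilde h_1\Pi(\lambda_1)e^{\lambda_1t}-\tilde h_j\Pi(\lambda_j)e^{\lambda_jt}\big],
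\]
which is negative everywhere. Hence $\phi$ is not $(2m-1)$-alternating.

A maximizer has $\phi(k)\ge0$ where $x(k)>0$, and $\phi(k)\le0$ where $x(k)<1$. Let $k_1$ be the first index with $x>0$, $k_2$ the first later index with $x<1$, $k_3$ the first index after that with $x>0$, and so on. This sequence has at most $2m-2$ terms. The required intervals are $\{k_1,\dots,k_2\},\{k_3,\dots,k_4\},\dots$, the last one ending at $n$ if the number of terms is odd.
\end{proof}

The remaining two lemmas are standard, and we include them in the form used above. Write $Z_n$ for a sum of $n$ independent copies of $z$. The local limit theorem states that
\begin{equation}\label{eq:LLT}
\sigma\sqrt{2\pi n}\;Q^n(v\le Z_n<v+h)=h\,e^{-v^2/(2n\sigma^2)}+o(1)\qquad\text{uniformly in }v\in\mathbb R .
\end{equation}
If $z$ is non-lattice this holds for each fixed $h>0$ \citep{Stone}, and we call every real number \emph{admissible}. If $z$ is concentrated on $u_0+h\mathbb Z$ with $h$ maximal, it holds for that $h$ \citep[\S49]{GK}, and the admissible numbers are the points of $u_0+h\mathbb Z$.

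\begin{lemma}\label{la:tests}
Consider tests with thresholds $\tau_n$. Let $d_\omega(Z)$ be the probability of error in state $\omega$ given $Z$, and let $c_\omega^n=E_\omega[d_\omega(Z_n)]/\eps_n$. If $(\tau_n)$ is unbounded, so is $(c^n_\alpha+c^n_\beta)$. If $(\tau_n)$ is bounded, then for large $n$ the $c_\omega^n$ are bounded and bounded away from zero, and uniformly over admissible $u$,
\[
E_\omega[d_\omega(u+Z_{n-1})]/\eps_n=q_\omega(u)\big[c_\omega^ne^{-u^2/(2n\sigma^2)}+o(1)\big].
\]
If in addition $z$ is non-lattice, $c_\omega^n$ differs by $o(1)$ from \eqref{eq:c} at $\tau=\tau_n$.
\end{lemma}
\begin{proof}
We treat $\alpha$; state $\beta$ is symmetric. Let $(\tau_n)$ be bounded and put $\chi(v)=e^{(1-\theta)v}d_\alpha(v)$. A change of measure gives
\[
E_\alpha[d_\alpha(Z_n)]=e^{-nC}E_Q[\chi(Z_n)],\qquad E_\alpha[d_\alpha(u+Z_{n-1})]=e^{-nC}q_\alpha(u)E_Q[\chi(u+Z_{n-1})].
\]
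The function $\chi$ vanishes above $\tau_n$ and equals $e^{(1-\theta)v}$ below it. We may therefore sum \eqref{eq:LLT} over consecutive intervals of length $h$. In the non-lattice case we use upper and lower sums and then let $h\to0$. Shifting the argument of the Gaussian factor by $v$ changes it by $O(|v|/\sqrt n)$. Hence, uniformly in admissible $u$,
\[
\sigma\sqrt{2\pi n}\,E_Q[\chi(Z_n)]=I_n+o(1),\qquad\sigma\sqrt{2\pi n}\,E_Q[\chi(u+Z_{n-1})]=I_ne^{-u^2/(2n\sigma^2)}+o(1).
\]
In the non-lattice case $I_n=\int\chi=e^{(1-\theta)\tau_n}/(1-\theta)$. In the lattice case $I_n$ is $h$ times the sum of $\chi$ over $nu_0+h\mathbb Z$, which carries both $Z_n$ and $u+Z_{n-1}$. In both cases $I_ne^{-(1-\theta)\tau_n}$ lies between positive constants that do not depend on the thresholds. This proves the claims for bounded thresholds.

If $\tau_n\to\infty$ along a subsequence, comparison with arbitrarily large fixed thresholds gives $c_\alpha^n\to\infty$ along it. Likewise $\tau_n\to-\infty$ gives $c_\beta^n\to\infty$.
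\end{proof}

\begin{lemma}\label{la:entropy}
Let $D(\cdot\|\cdot)$ denote relative entropy.
\begin{enumerate}
\item[(i)] On nonnegative functions in $L^1(P_\omega)$, $H_\omega$ is positively homogeneous, subadditive and lower semicontinuous. Thus $K_\omega$ is a closed convex cone. It contains $q_\omega$, for which $H_\omega(q_\omega)=C$, and every function with values in $[M,(1+C)M]$ for some $M>0$.
\item[(ii)] If an exchangeable distribution $\nu$ on $S^n$ has density at most $e^{nc}$ with respect to a product distribution $P^n$, then its marginal $\nu_1$ satisfies $D(\nu_1\|P)\le c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $f\neq0$ we have $H_\omega(f)=E_\omega[f]\,D(fP_\omega/E_\omega[f]\,\|\,P_\omega)$. This gives homogeneity, and subadditivity follows from convexity of $D$. Fatou's lemma and $f\log f\ge-1/e$ give lower semicontinuity. Next, $H_\omega(q_\omega)=E_Q[\log q_\omega]=C$ because $E_Q[z]=0$. Finally, if $f\le(1+C)E_\omega[f]$, then $H_\omega(f)\le\log(1+C)E_\omega[f]\le CE_\omega[f]$.

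(ii) By the chain rule, $nc\ge D(\nu\|P^n)=D(\nu\|\nu_1^n)+nD(\nu_1\|P)\ge nD(\nu_1\|P)$.
\end{proof}

\end{document}
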